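\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\ur}{ur}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\lcm}{lcm}

\title{Exceptional Fano varieties with large uniruling degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

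\begin{document}

\begin{abstract}
We construct exceptional Fano varieties, and terminal Fano varieties, on which every covering family of rational curves has a triply exponential number of members through a general point. The terminal examples admit no dominant rational map of degree less than $2^{2^{2^{n-2}}}$ from a ruled variety of the same dimension $n$. We also show that the least such degree is bounded among all uniruled varieties of a fixed dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\C$ unless another field is named.

\medskip
\noindent\textbf{Extreme invariants in high dimensions}. Terminal Fano varieties of a fixed dimension are bounded \cite{Bir21}, and so are exceptional Fano varieties \cite{Bir19}. A basic problem of explicit birational geometry is to measure how complicated the members of these families can be. Examples built from Sylvester's sequence show that many invariants behave doubly exponentially in the dimension. These include the anti-canonical volume \cite{ETW,Tot}, the $\alpha$-invariant and the complement index \cite{Tot}, and the minimal log discrepancy, studied by Esser, Liu and Wang \cite{ELW}.

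These four invariants depend on a particular singular model. This leaves two questions. Is the extreme behavior visible in the function field, and hence on every smooth model? And is doubly exponential growth the limit? We show that a classical birational invariant of such varieties grows \emph{triply} exponentially.

\medskip
\noindent\textbf{Rational curves on Fano varieties}. A \emph{uniruling} of an $n$-fold $X$ is a dominant rational map $Y\times\PP^1\dashrightarrow X$, where $Y$ is a variety of dimension $n-1$. We call the least degree of a uniruling the \emph{uniruling degree} $\ur(X)$. It is a birational invariant, and every covering family of rational curves on $X$ has at least $\ur(X)$ members through a general point. Every klt Fano variety has a uniruling \cite{MM}. The closest earlier work on lower bounds is the following.
\begin{itemize}
\item Koll\'ar proved that a prime $p$ divides the degree of every uniruling of a very general hypersurface in $\PP^{n+1}$ of degree at least $p\lceil (n+3)/(p+1)\rceil$; see \cite{Kol95} and \cite[Section V.5]{Kol96}. In the Fano range these primes are at most $n+1$, so the resulting bound is at most exponential in $n$. Okada applied Koll\'ar's method to the nonrationality of weighted hypersurfaces \cite{Oka}.
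\item Chatzistamatiou and Levine \cite{CL} and Schreieder \cite{Sch} found factors of the torsion order of a Fano hypersurface, and thus of the degree of any unirational parametrization. This order divides $(n+1)!$. It does not bound $\ur(X)$, since it is the same for $X$ and $X\times\PP^1$.
\end{itemize}

Let $s_0=2,\ s_1=3,\ s_2=7,\ s_3=43,\ldots$ be Sylvester's sequence.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item For every $n\geq 3$ there is a terminal Fano $n$-fold $X_n$ such that the degree of every uniruling of $X_n$ is divisible by all primes between $s_{n-1}-1$ and $2(s_{n-1}-1)$. In particular,
\[
\ur(X_n)>2^{s_{n-1}-1}\geq 2^{2^{2^{n-2}}}.
\]
\item For every $n\geq 12$ there is an exceptional Fano $n$-fold $X'_n$ with
\[
\ur(X'_n)>2^{s_{n-8}-1}\geq 2^{2^{2^{n-9}}}.
\]
\end{enumerate}
Both varieties can be chosen to be defined over $\Q$.
\end{theorem}

The varieties are quasismooth weighted hypersurfaces, described in Theorems \ref{thm:terminal} and \ref{thm:exceptional}. The family containing $X_n$ is due to Esser, Totaro and Wang \cite{ETW}, who introduced it for its small volume. Already $\ur(X_4)>8\cdot 10^{17}$. The same bounds hold for the degree of any dominant rational map from $\PP^n$, if one exists.

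The next result shows that the uniruling degree has a maximum in each dimension, and that triple exponential growth is the true order for our examples.

\begin{theorem}\label{thm:upper}\leavevmode
\begin{enumerate}
\item The supremum $U(n)$ of $\ur(X)$ over all uniruled $n$-folds $X$ is finite.
\item For $X=X_n$ and for $X=X'_n$ we have $\log_2\log_2\log_2\ur(X)=n+O(1)$.
\end{enumerate}
\end{theorem}

Part (1) is a consequence of Birkar's theorem \cite{Bir21}, and our proof gives no explicit bound. Thus we prove only the lower bound in the following statement.

\begin{conjecture}
We have $\log_2\log_2\log_2U(n)=n+O(1)$.
\end{conjecture}

We do not address the conjecture of \cite{ELW} on the smallest minimal log discrepancy.

\medskip
\noindent\textit{Idea of the proof of Theorem \ref{thm:main}}. The general strategy is Koll\'ar's \cite{Kol95}. One specializes to an inseparable cover in characteristic $p$ that carries differential forms of degree $n-1$, and deduces that the cover is not separably uniruled. Koll\'ar needs these forms to generate a big line bundle on a resolution. That is not a criterion we can apply here. The primes $p$ are doubly exponential in $n$, the covers are very singular, and we have few forms: only two in the first example. We proceed in two steps.
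\begin{itemize}
\item \textbf{The forms are constant along a uniruling.} We estimate their orders at each place of the generic rational curve, which avoids resolution of singularities. The forms turn out to be regular, hence constant, along this curve. Their ratios are then constant too, and this fixes some of the coordinates of small weight.
\item \textbf{The forms have a zero.} The reciprocals of the Sylvester exponents in our equations add up to $1-1/y$, where $y$ is doubly exponential. Inseparability forces a pole of order at least $p$ on the curve. By the first step, a form has logarithmic order at least $p/y$ there, so it vanishes if $p>y$. The Fano condition leaves room for all $p<2y$.
\end{itemize}
A single family therefore has suitable specializations at all, or almost all, primes between $y$ and $2y$. Their product is $e^{(1+o(1))y}$, which supplies the third exponential.

\medskip
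\noindent\textit{Sketch of the paper}. Section \ref{sec:prelim} collects background. Section \ref{sec:tools} contains the tools in positive characteristic. We define the examples in Section \ref{sec:examples}, and bound their uniruling degrees from below and above in Section \ref{sec:degree}. Exceptionality is proved in Section \ref{sec:alpha}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weighted Projective Hypersurfaces}

We use the terminology of \cite{IF}. The space $\PP=\PP(a_0,\ldots,a_{n+1})$ is \emph{well-formed} if any $n+1$ of its weights have greatest common divisor $1$. A hypersurface $X\subset\PP$ of degree $d$ is \emph{well-formed} if, in addition, $X\cap\operatorname{Sing}\PP$ has codimension at least $2$ in $X$. It is \emph{quasismooth} if its affine cone is smooth away from the origin. A well-formed quasismooth hypersurface is klt and satisfies $K_X=\OO_X(d-\sum a_i)$. We call $X$ \emph{very general} if the coefficients of all monomials of degree $d$ in its equation are algebraically independent over $\Q$.

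For a klt Fano variety $X$, the invariant $\alpha(X)$ is the supremum of the numbers $c$ such that $(X,cD)$ is log canonical for all effective $\Q$-divisors $D\sim_\Q-K_X$. The variety is \emph{exceptional} if all the pairs $(X,D)$ are klt. This holds when $\alpha(X)>1$.

\subsection{Sylvester's Sequence and Primes}

Put $s_0=2$ and $s_m=s_0\cdots s_{m-1}+1$. For $m\geq1$, the number $y=s_m-1$ satisfies
\begin{equation}\label{eq:sylvester}
\frac1{s_0}+\cdots+\frac1{s_{m-1}}=1-\frac1y,\qquad 2^{2^{m-1}}\leq y\leq 2^{2^m}.
\end{equation}
Let $\Pi(y)$ be the product of the primes $p$ with $y<p<2y$.

\begin{lemma}\label{lem:primes}
Let $y=s_m-1$. Then $\Pi(y)>2^y$ for $m\geq2$, and $\Pi(y)>(2y)^3\,2^y$ for $m\geq4$.
\end{lemma}

\begin{proof}
We have $\Pi(6)=77$ and $\Pi(42)>8\cdot10^{17}>2^{42}$. For $m\geq4$ we have $y\geq1806$. Chebyshev's function satisfies $|\vartheta(x)-x|<x/(2\log x)$ for $x\geq563$ \cite[Theorem 4]{RS}. Hence
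\[
\log\Pi(y)=\vartheta(2y)-\vartheta(y)>0.8\,y>y\log2+3\log(2y).\qedhere
\]
\end{proof}

\section{Unirulings in Positive Characteristic}\label{sec:tools}

A function field $K$ over a field $\kappa$ is \emph{separably uniruled} if it has a finite separable extension $E(\tau)$, where $E\supset\kappa$ and $\tau$ is transcendental over $E$.

We need the ruled residue theorem \cite{Ohm}. It concerns a valuation on a simple transcendental extension $L(x)$ whose residue field is not algebraic over that of $L$. It says that this residue field has the form $E(\tau)$, with $E$ finite over the residue field of $L$. The following consequence is a form of the specialization argument in \cite{Kol95}.

\begin{proposition}\label{prop:special}
Fix a well-formed weighted projective space $\PP$ of dimension $n+1$. Let $F_p$ be a polynomial of weighted degree $d$ over $\F_p$, homogeneous, absolutely irreducible and not a monomial. Suppose that for no field $\kappa\supset\F_p$ is the function field $K_\kappa$ of $\{F_p=0\}\subset\PP_\kappa$ separably uniruled over $\kappa$.

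Let $X=\{F=0\}\subset\PP_\C$ be an integral hypersurface of degree $d$. Assume that $X$ is very general, or that $F$ has integer coefficients and $F\equiv F_p\pmod p$. Then $p$ divides the degree of every uniruling of $X$.
\end{proposition}

\begin{proof}
Let $Y\times\PP^1\dashrightarrow X$ have degree $N$. This map and the polynomial $F$ are defined over a finitely generated field $k\subset\C$.

There is a discrete valuation of $k$, of residue characteristic $p$, for which $F$ is integral and reduces to $F_p$. Indeed, in the very general case write $F=F'+pF''$, where $F'$ is an integer lift of $F_p$, and complete the coefficients of $F''$ to a transcendence basis of $k/\Q$. In the other case choose any transcendence basis. Take the Gauss extension of the $p$-adic valuation with respect to this basis, and extend it to $k$. Let $R$ be the valuation ring, $\varpi$ a uniformizer and $\kappa$ the residue field.

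The equation $F=0$ defines a flat hypersurface in the torus of $\PP_R$, with integral special fiber. Its local ring at $(\varpi)$ is a discrete valuation ring of $k(X)$ with residue field $K_\kappa$. Consider the extensions of this valuation to $k(Y\times\PP^1)$. Their ramification indices and residue degrees satisfy $N=\sum e_if_i$, since the valuation is discrete and the extension is separable.

If $p\nmid N$, then some $f_i$ is prime to $p$. The corresponding residue field is finite and separable over $K_\kappa$, so it has transcendence degree $n$ over $\kappa$. The residue field of the restriction to $k(Y)$ has transcendence degree at most $n-1$ over $\kappa$. By the ruled residue theorem, $K_\kappa$ is separably uniruled, a contradiction.
\end{proof}

For the rest of this section, let $K/\kappa$ be a function field with $\dim_K\Omega_{K/\kappa}=n$, and let $\Lambda=E(\tau)$ be a finite separable extension of $K$ as above. Then
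\[
\Lambda\otimes_K\Omega_{K/\kappa}=\Omega_{\Lambda/\kappa}=(\Lambda\otimes_E\Omega_{E/\kappa})\oplus\Lambda\,\dd\tau .
\]
In particular, nonzero forms on $K$ stay nonzero on $\Lambda$, and $\Omega^{n-1}_{E/\kappa}$ has dimension $1$ over $E$. A \emph{place} is a closed point $P$ of $\PP^1_E$, with its normalized valuation $\ord_P$. Its residue field may be inseparable over $E$. A form in $\Omega^{n-1}_{\Lambda/\kappa}$ is \emph{regular} at $P$ if it lies in $\Omega^{n-1}_{\OO_P/\kappa}$.

\begin{definition}
A form $\eta\in\Omega^{n-1}_{\Lambda/\kappa}$ has \emph{logarithmic order greater than $c$} at $P$ if it can be written as
\[
\eta=g\,\dlog h_1\wedge\cdots\wedge\dlog h_{n-1},\qquad h_i\in\Lambda^*,\quad \ord_Pg>c.
\]
\end{definition}

\begin{lemma}\label{lem:forms}
Let $0\neq\eta\in\Omega^{n-1}_{\Lambda/\kappa}$.
\begin{enumerate}
\item If $\eta$ has logarithmic order greater than $0$ at $P$, then it is regular at $P$.
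\item If $\eta$ is regular at every place, then $\eta\in\Omega^{n-1}_{E/\kappa}$. In particular, its contraction with $\partial_\tau$ is zero, and the ratio of two such forms lies in $E^*$.
\item If $\eta$ is regular at every place, then at no place does it have logarithmic order greater than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformizer at $P$. Each $\dlog h$ is the sum of a regular $1$-form and an integer multiple of $\dd\pi/\pi$. A wedge product of such forms therefore has at most a simple pole. So $\eta$ is regular at $P$ if $\ord_Pg\geq1$, and lies in $\pi\,\Omega^{n-1}_{\OO_P/\kappa}$ if $\ord_Pg\geq2$. This proves (1). Next,
\[
\Omega^{n-1}_{\PP^1_E/\kappa}=\bigl(\Omega^{n-1}_{E/\kappa}\otimes_E\OO\bigr)\oplus\bigl(\Omega^{n-2}_{E/\kappa}\otimes_E\OO(-2)\bigr).
\]
The global sections of this bundle are the elements of $\Omega^{n-1}_{E/\kappa}$, and the nonzero ones vanish nowhere. This gives (2) and (3).
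\end{proof}

\section{The examples and their well-formedness}\label{sec:examples}

\begin{theorem}\label{thm:terminal}
For $n\geq3$, put $y\coloneqq s_{n-1}-1$ and $d\coloneqq y(2y-1)$. Let $X$ be a very general hypersurface of degree $d$ in
\[
\PP\Bigl(\frac d{s_0},\ldots,\frac d{s_{n-2}},\,y-1,\,y,\,1\Bigr).
\]
Then $X$ is a terminal Fano $n$-fold, and $\Pi(y)$ divides the degree of every uniruling of $X$. The same holds for a Zariski dense set of hypersurfaces defined over $\Q$.
\end{theorem}

We call the coordinates of this space $x_0,\ldots,x_{n-2},x_{n-1},z,t$, in this order. For $n=3$ the example is $X_{66}\subset\PP(33,22,5,6,1)$, and $\Pi(y)=77$. For $n=4$ it is $X_{3486}\subset\PP(1743,1162,498,41,42,1)$, and
\[
\Pi(y)=43\cdot47\cdot53\cdot59\cdot61\cdot67\cdot71\cdot73\cdot79\cdot83 .
\]
These varieties are not exceptional, because $t=0$ defines an anti-canonical divisor.

\begin{theorem}\label{thm:exceptional}
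For $n\geq12$, put
\begin{align*}
&y\coloneqq s_{n-8}-1,\qquad A\coloneqq8y,\qquad B_-\coloneqq8A+7,\qquad B_+\coloneqq8A+9,\\
&(k_0,\ldots,k_8)\coloneqq\bigl(A/2,\ 2A,\ 2A,\ A+1,\ 2A(A+1),\ AB_-,\ AB_-,\ AB_+,\ AB_+\bigr),\\
&(k_9,\ldots,k_n)\coloneqq(s_0,\ldots,s_{n-9}),\qquad k_{n+1}\coloneqq2y,\\
&d\coloneqq\lcm(k_0,\ldots,k_{n+1}).
\end{align*}
Let $X$ be a very general hypersurface of degree $d$ in $\PP(d/k_0,\ldots,d/k_{n+1})$. Then $X$ is an exceptional Fano $n$-fold. Every prime $p$ with $y<p<2y$ and $p\nmid d$ divides the degree of every uniruling of $X$. The same holds for a Zariski dense set of hypersurfaces defined over $\Q$.
\end{theorem}

Here we call the coordinates $v_0,\ldots,v_n,z$.

\begin{proof}[\bf Proof of Theorems \ref{thm:terminal}, \ref{thm:exceptional} and \ref{thm:main}]
By Lemma \ref{lem:wellformed}, a general member of either family is a klt Fano variety. It is terminal in the first case by \cite{ETW}, and exceptional in the second by Theorem \ref{thm:alpha}. For each prime $p$ in question, Propositions \ref{prop:first} and \ref{prop:second} give a polynomial $F_p$ to which Proposition \ref{prop:special} applies. This proves the divisibility statements for very general $X$.

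By the Chinese remainder theorem, the integer polynomials congruent to $F_p$ modulo $p$ for all these primes form a coset of a lattice of full rank. Such a coset is Zariski dense, which gives the examples over $\Q$.

Theorem \ref{thm:main}(1) now follows from Lemma \ref{lem:primes} and \eqref{eq:sylvester}. In the second family, a prime $p>y$ that divides $d$ must divide $A+1$, $B_-$ or $B_+$. Each of these numbers is less than $y^2$, so there are at most three such primes. Hence $\ur(X)\geq\Pi(y)/(2y)^3>2^y$, which is Theorem \ref{thm:main}(2).
\end{proof}

\begin{lemma}\label{lem:wellformed}
A general member $X$ of either family is quasismooth and well-formed. In the first family $-K_X=\OO_X(1)$. In the second $-K_X=\OO_X(d\delta)$, where
\[
\delta=\frac1{2A(A+1)B_-B_+}.
\]
\end{lemma}

\begin{proof}
Since $(y-1)(2y+1)+1=d$, the first family contains the quasismooth hypersurface
\[
x_0^{s_0}+\cdots+x_{n-2}^{s_{n-2}}+x_{n-1}^{2y+1}t+z^{2y-1}+t^d=0 .
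\]
These monomials have just one common zero in $\PP$. Any $n+1$ of the weights include either $1$ or both $y-1$ and $y$. So $\PP$ and a general $X$ are well-formed. By \eqref{eq:sylvester}, the sum of the weights is $d-d/y+2y=d+1$.

The second linear system is base point free and contains the Fermat hypersurface. The ambient space is well-formed if each $k_i$ divides the least common multiple of the other exponents. The exponents $2A$, $AB_-$ and $AB_+$ occur twice. The exponents $A/2$, $2y$ and $s_0,\ldots,s_{n-9}$ divide $2A$. Finally $k_3\mid k_4$ and $k_4=\lcm(k_1,k_3)$. So $\PP$ and a general $X$ are well-formed.

It remains to show that $\sum1/k_i=1+\delta$. We have
\[
\sum_{i=9}^{n+1}\frac1{k_i}=1-\frac4A,\qquad
\sum_{i=0}^{2}\frac1{k_i}=\frac3A,\qquad
\frac1{k_3}+\frac1{k_4}=\frac1A-\frac1{2A(A+1)} .
\]
As $B_-B_+=64(A+1)^2-1$, the remaining terms give
\[
\sum_{i=5}^8\frac1{k_i}=\frac{32(A+1)}{AB_-B_+}=\frac1{2A(A+1)}+\delta.\qedhere
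\]
\end{proof}

\section{Estimates for the uniruling degree}\label{sec:degree}

\subsection{The Terminal Examples}

We use the notation of Theorem \ref{thm:terminal}. Put $k_i\coloneqq s_i$ for $i\leq n-2$ and $k_{n-1}\coloneqq2y+1$, and let
\[
f\coloneqq x_0^{k_0}+\cdots+x_{n-1}^{k_{n-1}}+x_1 .
\]
Fix a prime $p$ with $y<p<2y$. Then $p\geq7$, and $p$ divides none of the $k_i$. Every monomial of $f-z^p$ has weighted degree at most $d$. Let $F_p$ be the homogenization of $f-z^p$ to degree $d$ by means of $t$, reduced modulo $p$. It is absolutely irreducible, because $f$ is not a $p$th power and $t\nmid F_p$.

\begin{proposition}\label{prop:first}
For every field $\kappa\supset\F_p$, the function field $K$ of $\{F_p=0\}$ over $\kappa$ is not separably uniruled.
\end{proposition}

\begin{proof}
In the chart $t=1$ we have $K=\kappa(x_0,\ldots,x_{n-1},z)$ with $z^p=f$. Write $f_i=\partial f/\partial x_i$. The space $\Omega_{K/\kappa}$ is generated by $\dd z$ and the $\dd x_i$, with the single relation $\sum f_i\,\dd x_i=0$. It has dimension $n$, and the $\dd x_i$ span a subspace of dimension $n-1$. The top exterior power of this subspace is generated by
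\begin{equation}\label{eq:eta}
\eta=\frac{(-1)^i}{f_i}\bigwedge_{j\neq i}\dd x_j=(-1)^i\,\frac{x_0\cdots x_{n-1}}{x_if_i}\bigwedge_{j\neq i}\dlog x_j ,
\end{equation}
which does not depend on $i$. Suppose that $E(\tau)$ is a finite separable extension of $K$.

\smallskip
\noindent\textbf{Step 1:} The forms $\eta$ and $x_{n-1}\eta$ are regular at every place $P$.

Suppose first that some $x_j$ has a pole at $P$. Let
\[
e\coloneqq\max_j\,(-k_j\ord_Px_j)>0,
\]
and choose $i$ attaining the maximum. Then $\ord_P(x_if_i)=-e$, and $\ord_Px_j\geq-e/k_j$ for all $j$. By \eqref{eq:sylvester}, for $b=0,1$ we obtain
\[
\ord_P\frac{x_{n-1}^b\,x_0\cdots x_{n-1}}{x_if_i}\geq e\Bigl(\frac1y-\frac{b+1}{2y+1}\Bigr)>0 .
\]
Both forms are regular by Lemma \ref{lem:forms}(1).

Now suppose that all the $x_j$ are regular at $P$, so that it suffices to treat $\eta$. If some $f_i$ is a unit, the first expression in \eqref{eq:eta} is regular. Otherwise all the $f_i$ vanish at $P$. Then $x_2,\ldots,x_{n-1}$ vanish at $P$. Since $f_0=2x_0$ and $f_1=3x_1^2+1$, the function $x_1$ is a unit, and
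\[
\dd x_0=\tfrac12f_0\dlog f_0,\qquad \dd x_1=\frac{f_1}{6x_1}\dlog f_1 .
\]
Choose $i\in\{0,1\}$ with $\ord_Pf_i\leq\ord_Pf_{1-i}$. Up to a unit, $\eta$ equals
\[
\frac{f_{1-i}}{f_i}\,x_2\cdots x_{n-1}\,\dlog f_{1-i}\wedge\dlog x_2\wedge\cdots\wedge\dlog x_{n-1}.
\]
The coefficient vanishes at $P$ because $n\geq3$. So $\eta$ is regular by Lemma \ref{lem:forms}(1).

\smallskip
\noindent\textbf{Step 2:} The form $\eta$ has logarithmic order greater than $1$ at some place.

By Lemma \ref{lem:forms}(2), $x_{n-1}\in E^*$, and the contraction of $\eta$ with $\partial_\tau$ is zero. The latter means that $\partial_\tau x_j=0$ for all $j$. Since $\dd z$ and the $\dd x_j$ span $\Omega_{E(\tau)/\kappa}$, we have $\partial_\tau z\neq0$. Hence $z$ has a pole at some place $P$.

At this place $f=z^p$ has a pole of order at least $p$. So some $x_j$ has a pole, and the number $e$ of Step 1 is at least $p$. Take $i$ as in that step. As $x_{n-1}$ is a unit, the estimate improves to
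\[
\ord_P\frac{x_0\cdots x_{n-1}}{x_if_i}\geq e-e\Bigl(1-\frac1y\Bigr)\geq\frac py>1 .
\]
This contradicts Lemma \ref{lem:forms}(3).
\end{proof}

\subsection{The Exceptional Examples}

We use the notation of Theorem \ref{thm:exceptional}. No coordinate has weight $1$, so we work on the torus. Fix a prime $p$ with $y<p<2y$ and $p\nmid d$, and put
\[
F_p\coloneqq v_0^{k_0}+\cdots+v_n^{k_n}-z^pG,\qquad G\coloneqq(v_0v_1^2v_2^2)^{2y-p}.
\]
This is homogeneous of degree $d$, because $v_0v_1^2v_2^2$ and $z$ both have degree $d/2y$. The Fermat polynomial $\sum v_i^{k_i}$ is squarefree and coprime to $G$. So $F_p$ is absolutely irreducible by Eisenstein's criterion in the variable $z$.

Let $\mathcal I$ be the set of vectors $b=(b_0,\ldots,b_n)$ of positive integers such that
\[
b_9=\cdots=b_n=1,\qquad\sum_{i=0}^8\frac{b_i}{k_i}=\frac1y .
\]
By \eqref{eq:sylvester}, every $b\in\mathcal I$ satisfies $\sum_{i=0}^nb_i/k_i=1$. Each such vector will give a differential form.

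\begin{lemma}\label{lem:span}
The set $\mathcal I$ is nonempty, and the differences of its elements span the hyperplane $\{\gamma\in\Q^9:\sum_{i=0}^8\gamma_i/k_i=0\}$.
\end{lemma}

\begin{proof}
We list only the first nine entries. The vector
\[
(1,\ 3,\ 3,\ 1,\ 2,\ 1,\ B_--1,\ 1,\ B_+-1)
\]
lies in $\mathcal I$. Indeed, its first three entries contribute $5/A$ to the sum, and each of the next three pairs contributes $1/A$. Let $\epsilon_0,\ldots,\epsilon_8$ be the standard basis. We stay in $\mathcal I$ after adding any one of the vectors
\begin{gather*}
\epsilon_2-\epsilon_1,\qquad \epsilon_0-2\epsilon_1-2\epsilon_2,\qquad \epsilon_5-\epsilon_6,\qquad\epsilon_7-\epsilon_8,\\
\gamma-\epsilon_1-\epsilon_2\quad\text{for }\gamma\in\{\epsilon_3+2\epsilon_4,\ (2A+2)\epsilon_4,\ B_-\epsilon_6,\ B_+\epsilon_8\}.
\end{gather*}
The last six have independent projections to the coordinates $3,\ldots,8$. The first two are independent and project to zero. So all eight are independent.
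\end{proof}

\begin{proposition}\label{prop:second}
For every field $\kappa\supset\F_p$, the function field $K$ of $\{F_p=0\}$ over $\kappa$ is not separably uniruled.
\end{proposition}

\begin{proof}
Consider the Laurent monomials of degree zero
\[
q_i\coloneqq\frac{v_i^{k_i}}{z^pG}\quad(0\leq i\leq n),\qquad\zeta\coloneqq\frac{z^{2y}}{v_0^{k_0}},\qquad g_b\coloneqq\frac{v_0^{b_0}\cdots v_n^{b_n}}{z^pG}\quad(b\in\mathcal I).
\]
On the torus, the hypersurface has the equation $\sum q_i=1$. Comparing exponents gives
\begin{equation}\label{eq:monomial}
q_0^{-8y}=\zeta^{4p}\Bigl(\frac{q_1}{q_0}\cdot\frac{q_2}{q_0}\Bigr)^{2y-p},\qquad g_b^{\,d}=\prod_{i=0}^nq_i^{\,db_i/k_i}.
\end{equation}

Put $\theta_i\coloneqq\dlog(q_i/q_0)$. The monomials $q_1/q_0,\ldots,q_n/q_0,\zeta$ generate a group containing the $d$th power of every Laurent monomial of degree zero. As $p\nmid d$, the forms $\theta_1,\ldots,\theta_n,\dlog\zeta$ are a basis of the cotangent bundle of the torus. In characteristic $p$, the first identity in \eqref{eq:monomial} yields $\dlog q_0=-(\theta_1+\theta_2)/4$. Define
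\[
c_0\coloneqq q_0-\tfrac12,\qquad c_1\coloneqq q_1-\tfrac14,\qquad c_2\coloneqq q_2-\tfrac14,\qquad c_i\coloneqq q_i\quad(i\geq3).
\]
The ratios $q_i/q_0$ for $i\geq1$ are algebraically independent in $K$, so the $c_i$ are nonzero. Their sum is zero. Differentiating $\sum q_i=1$ shows that the single relation defining $\Omega_{K/\kappa}$ is $\sum_{i\geq1}c_i\theta_i=0$. So $\Omega_{K/\kappa}$ has dimension $n$, and the $\theta_i$ span a subspace of dimension $n-1$. For each $b\in\mathcal I$, the top exterior power of this subspace is generated by
\begin{equation}\label{eq:etab}
\eta_b=(-1)^i\,\frac{g_b}{c_i}\bigwedge_{1\leq j\leq n,\ j\neq i}\theta_j ,
\end{equation}
which does not depend on $i\in\{1,\ldots,n\}$. Suppose that $E(\tau)$ is a finite separable extension of $K$.

\smallskip
\noindent\textbf{Step 1:} Every $\eta_b$ is regular at every place $P$.

Put $e\coloneqq-\min_j\ord_Pq_j$ and $c\coloneqq\min_j\ord_Pc_j$. Since $\sum q_j=1$, we have $e\geq0$. Since $\sum c_j=0$, the minimum $c$ is attained at some index $i\geq1$, which we use in \eqref{eq:etab}. Either $c=-e$, or $e=0$ and $c>0$.

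If $c=-e$, the second identity in \eqref{eq:monomial} gives
\begin{equation}\label{eq:order}
\ord_P\frac{g_b}{c_i}=\sum_{j=0}^n\frac{b_j}{k_j}\,(\ord_Pq_j+e),
\end{equation}
a sum of nonnegative terms. If it is positive, we apply Lemma \ref{lem:forms}(1). If it is zero, all the $q_j/q_0$ are units. Then all the $\theta_j$ are regular, and so is $\eta_b$.

If $c>0$, then $q_0,q_1,q_2$ are units and $q_3,\ldots,q_n$ vanish at $P$. Hence $\ord_Pg_b>0$. For $j=1,2$ put
\[
h_j\coloneqq\frac{q_j}{q_0}-\frac12=\frac{c_j-c_0/2}{q_0}\neq0 .
\]
Then $\ord_Ph_j\geq c$ and $\theta_j=(q_0/q_j)\,h_j\dlog h_j$. At least one of $\theta_1,\theta_2$ occurs in \eqref{eq:etab}, and its factor $h_j$ cancels the pole of $1/c_i$. So $\eta_b$ has logarithmic order greater than $0$, and is regular.

\smallskip
\noindent\textbf{Step 2:} Every $\eta_b$ has logarithmic order greater than $1$ at some place.

By Lemma \ref{lem:forms}(2), $g_b/g_{b'}\in E^*$ for all $b,b'\in\mathcal I$. Thus $\sum_j(b_j-b'_j)\ord_P(q_j)/k_j=0$ at every place $P$. Lemma \ref{lem:span} implies that
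\begin{equation}\label{eq:equal}
\ord_Pq_0=\ord_Pq_1=\cdots=\ord_Pq_8 .
\end{equation}
Also, the contraction of $\eta_b$ with $\partial_\tau$ is zero, so every $\theta_j$ vanishes on $\partial_\tau$. It follows that $\partial_\tau\zeta\neq0$, and $\zeta$ has a pole at some place $P$. By \eqref{eq:monomial} and \eqref{eq:equal},
\[
2y\ord_Pq_0=-p\ord_P\zeta>0 .
\]
As $p\nmid2y$, the common order in \eqref{eq:equal} is at least $p$. In particular $c_0$ is a unit, so we are in the case $c=-e$ of Step 1. Now \eqref{eq:order} gives
\[
\ord_P\frac{g_b}{c_i}\geq p\sum_{j=0}^8\frac{b_j}{k_j}=\frac py>1 .
\]
This contradicts Lemma \ref{lem:forms}(3).
\end{proof}

\subsection{Upper Bounds}

\begin{lemma}\label{lem:bezout}
Let $V$ be a geometrically integral klt Fano variety of dimension $r\geq1$ over a field $k$ of characteristic zero. Let $H\equiv-\mu K_V$ be a very ample divisor, and put $D\coloneqq H^r$ and $e\coloneqq\lfloor2r\mu\rfloor$. Then there are an integral $k$-variety $Y$ of dimension $r-1$ and a dominant rational map $Y\times\PP^1\dashrightarrow V$ of degree at most
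\[
D^{(r+2)(e+1)}(e+1)^r .
\]
\end{lemma}

\begin{proof}
By \cite{MM}, $V_{\bar k}$ is covered by rational curves $C$ with $-K_V\cdot C\leq2r$. A general projection maps $V$ birationally onto a hypersurface $V'\subset\PP^{r+1}_k$ of degree $D$, which is geometrically covered by rational curves of degree at most $e$.

Consider the $(r+2)$-tuples of polynomials in $\tau$ of degree at most $e$ that satisfy the equation of $V'$. They form a closed subset of $\A^N_k$, where $N=(r+2)(e+1)$, cut out by equations of degree $D$. This set has an irreducible component $W$ for which the evaluation map $W\times\A^1\dashrightarrow V'$ is dominant and depends on $\tau$. By B\'ezout's inequality, $\deg W\leq D^N$.

At a general geometric point, the differential of the evaluation map has rank $r$ and is nonzero on $\partial_\tau$. It still has rank $r$ on the span of $\partial_\tau$ and a general $(r-1)$-dimensional subspace of the tangent space of $W$. Hence a general linear section of $W$ of dimension $r-1$ has a component $Y$ such that $Y\times\A^1$ dominates $V'$. The evaluation map is given by polynomials of degree at most $e+1$ on $\A^{N+1}$. By B\'ezout's inequality again, its degree on $Y\times\A^1$ is at most $D^N(e+1)^r$.
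\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:upper}]
(1) By \cite{BCHM}, a uniruled $n$-fold $X$ is birational to a terminal Mori fiber space over some base $S$. The generic fiber $V$ is a terminal Fano variety over $k=\C(S)$, of dimension between $1$ and $n$. By \cite[Theorem 1.1]{Bir21}, there is an integer $\mu$, depending only on $n$, such that $-\mu K_V$ is very ample, of degree bounded in terms of $n$. Lemma \ref{lem:bezout} gives an extension $k(Y)(\tau)$ of $k(V)=\C(X)$ of bounded degree. This is a uniruling of $X$.

(2) The lower bound is Theorem \ref{thm:main}. Let $l$ be the least common multiple of the weights. In both families $d$ and $l$ are $O(y^4)$. The ambient space is toric of dimension $n+1$ and $\OO(l)$ is an ample line bundle, so $\OO(nl)$ is very ample \cite{EW}. Apply Lemma \ref{lem:bezout} with $H=\OO_X(nl)$. Then $\mu\leq nl$ and $D\leq(nl)^nd$. Since $n\leq y$, we obtain $\log_2\ur(X)\leq y^C$ for an absolute constant $C$. The result follows from $y\leq2^{2^n}$.
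\end{proof}

\section{The alpha invariant and exceptionality}\label{sec:alpha}

We use the multiplicity argument of Johnson and Koll\'ar, as at the smooth points of the stack in \cite[Section 6]{ELW}. Multiplicities are computed in orbifold charts. The degree of a substack $T$ of dimension $r$ is $\int_Tc_1(\OO(1))^r$.

\begin{lemma}[{\cite[Proposition 11]{JK}}]\label{lem:JK}
Let $T$ be an irreducible closed substack of dimension $r$ and positive codimension in a weighted projective stack. Its multiplicity at any point is at most $\deg T$ times the product of the $r+1$ largest weights.
\end{lemma}

\begin{theorem}\label{thm:alpha}
Every well-formed quasismooth member $X$ of the family in Theorem \ref{thm:exceptional} has $\alpha(X)>2$. In particular, it is exceptional.
\end{theorem}

\begin{proof}
Write $a_i=d/k_i$, and let $D\sim_\Q-K_X$ be effective. By Lemma \ref{lem:wellformed}, $D$ is a cycle of dimension $n-1$ and degree $d^2\delta/(a_0\cdots a_{n+1})$. The two smallest weights are both $d/(AB_+)$. By Lemma \ref{lem:JK}, the multiplicity of $D$ at every point is at most
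\[
\nu\coloneqq\delta\,(AB_+)^2=\frac{A(8A+9)}{2(A+1)(8A+7)}<\frac12 .
\]
The orbifold charts of $X$ are smooth. On a smooth variety, an effective $\Q$-divisor with multiplicity at most $1$ everywhere defines a log canonical pair \cite[Claim 2.10.4]{Kol13}. As $X$ is well-formed, the charts are \'etale over $X$ in codimension $1$. Hence $(X,\nu^{-1}D)$ is log canonical, and $\alpha(X)\geq\nu^{-1}>2$.
\end{proof}

\begin{remark}
The exponents $AB_\pm$ serve two purposes. They lie symmetrically about $8A(A+1)$, which makes $\delta$ small enough for Theorem \ref{thm:alpha}. Their common factor $A$ produces the lattice points of Lemma \ref{lem:span}. So the differential forms exist in characteristic $p$ although $X$ has no anti-canonical section.
\end{remark}

\begin{thebibliography}{BCHM}

\bibitem[Bir19]{Bir19} C. Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. \textbf{190} (2019), 345--463.

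\bibitem[Bir21]{Bir21} C. Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021), 347--405.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[CL]{CL} A. Chatzistamatiou and M. Levine, \emph{Torsion orders of complete intersections}, Algebra Number Theory \textbf{11} (2017), 1779--1835.

\bibitem[ELW]{ELW} L. Esser, J. Liu and C. Wang, \emph{Exceptional Fano varieties with small minimal log discrepancy}, arXiv:2406.03570.

\bibitem[ETW]{ETW} L. Esser, B. Totaro and C. Wang, \emph{Varieties of general type with doubly exponential asymptotics}, Trans. Amer. Math. Soc. Ser. B \textbf{10} (2023), 288--309.

\bibitem[EW]{EW} G. Ewald and U. Wessels, \emph{On the ampleness of invertible sheaves in complete projective toric varieties}, Results Math. \textbf{19} (1991), 275--278.

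\bibitem[IF]{IF} A. R. Iano-Fletcher, \emph{Working with weighted complete intersections}, in Explicit birational geometry of 3-folds, Cambridge Univ. Press, 2000, 101--173.

\bibitem[JK]{JK} J. M. Johnson and J. Koll\'ar, \emph{K\"ahler--Einstein metrics on log del Pezzo surfaces in weighted projective 3-spaces}, Ann. Inst. Fourier \textbf{51} (2001), 69--79.

\bibitem[Kol95]{Kol95} J. Koll\'ar, \emph{Nonrational hypersurfaces}, J. Amer. Math. Soc. \textbf{8} (1995), 241--249.

\bibitem[Kol96]{Kol96} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[MM]{MM} Y. Miyaoka and S. Mori, \emph{A numerical criterion for uniruledness}, Ann. of Math. \textbf{124} (1986), 65--69.

\bibitem[Ohm]{Ohm} J. Ohm, \emph{The ruled residue theorem for simple transcendental extensions of valued fields}, Proc. Amer. Math. Soc. \textbf{89} (1983), 16--18.

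\bibitem[Oka]{Oka} T. Okada, \emph{Nonrational weighted hypersurfaces}, Nagoya Math. J. \textbf{194} (2009), 1--32.

\bibitem[RS]{RS} J. B. Rosser and L. Schoenfeld, \emph{Approximate formulas for some functions of prime numbers}, Illinois J. Math. \textbf{6} (1962), 64--94.

\bibitem[Sch]{Sch} S. Schreieder, \emph{Torsion orders of Fano hypersurfaces}, Algebra Number Theory \textbf{15} (2021), 241--270.

\bibitem[Tot]{Tot} B. Totaro, \emph{Klt varieties with conjecturally minimal volume}, arXiv:2210.11354.

\end{thebibliography}

\end{document}
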